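\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\square$\bigskip}

\begin{document}

\title{The dual Higman inequality for pseudo-generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized quadrangle of order $(s,t)$ with $t\ge2$ satisfies $s\le t^2$. The standard proof uses duality, so it does not apply to other strongly regular graphs with parameters $((s+1)(st+1),s(t+1),s-1,t+1)$, and the Cameron graph shows that the inequality can fail for them. The best bound known for such graphs has leading term $\frac83t^2$. We prove that $s\le t^2$ holds for all of them once $t$ is sufficiently large. This is sharp for every large prime power $t$, even among graphs which do not come from a quadrangle.
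\end{abstract}

\section{Introduction and statement of results}

A {\it generalized quadrangle} $GQ(s,t)$ is a system of points and lines with the following properties.
\begin{itemize}
\item[(i)] Lines have $s+1$ points, and points lie on $t+1$ lines.
\item[(ii)] No two points are joined by more than one line.
\item[(iii)] A point outside a line is collinear with exactly one point of that line.
\end{itemize}
We take $s,t\ge2$ throughout, and refer to \cite{PT,BVM} for background. The collinearity graph of a $GQ(s,t)$ is strongly regular with parameters
\begin{equation}\label{par}
(v,k,\lambda,\mu)=((s+1)(st+1),\ s(t+1),\ s-1,\ t+1).
\end{equation}
Following \cite{GKMP}, a strongly regular graph with these parameters which is not such a collinearity graph is called a {\it pseudo-generalized quadrangle} $PGQ(s,t)$.

Higman's inequality $t\le s^2$ follows from the Krein conditions, and so holds for every graph with parameters \eqref{par}. For a quadrangle, exchanging points and lines gives $s\le t^2$ as well. A $PGQ(s,t)$ has no lines to exchange, and indeed the Cameron graph is a $PGQ(10,2)$. Neumaier's claw bound \cite{Ne} gives $s\le t(t+1)(t+2)/2$, and Guo, Koolen, Markowsky and Park lowered this to a quadratic.

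\begin{theorem}[{\cite[Corollary 1]{GKMP}}]\label{old}
Every $PGQ(s,t)$ satisfies $s\le t\lfloor\frac83t+1\rfloor$.
\end{theorem}

Koolen, Lv, Markowsky and Park \cite{KLMP} have since extended the method to general strongly regular graphs. For the parameters \eqref{par} their bound also has leading term $\frac83t^2$, and we know of nothing stronger. Our result is the following.

\begin{theorem}\label{main}
There is a constant $t_0$ such that every strongly regular graph with parameters \eqref{par} and $t\ge t_0$ satisfies
\[
s\le t^2.
\]
\end{theorem}

The bound cannot be lowered for any prime power $t$. It is attained by the Hermitian quadrangle $H(3,t^2)$, and also by a $PGQ(t^2,t)$ constructed by van Dam and Guo \cite{DG}. Since Theorem \ref{old} leaves finitely many graphs for each $t<t_0$, we obtain at once:

\begin{corollary}
Only finitely many pseudo-generalized quadrangles have $s>t^2$.
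\end{corollary}

The use of large cliques as lines goes back to Bruck and Bose, and was refined by Metsch \cite{Me}; see \cite{BW} for an asymptotic version. In \cite{GKMP,KLMP} one first shows that every edge lies on a unique line. The graphs of \cite{DG} show that this can fail at $s=t^2$, so we allow exceptional edges and bound their number in stages. From \cite{GKMP} we take the idea of comparing the rank of the vertex--clique incidence matrix with the spectrum of the graph. Counting the neighbors that outside vertices have in a maximal clique is also a known device; see \cite{GKP}. Our last lemma is an approximate form of the usual proof of the Krein conditions by Schur products (see \cite{BVM}), applied to the lines.

Section 2 contains the proof, and Section 3 discusses what it does and does not settle.

\section{Proofs}

{\bf Proof of Theorem \ref{main}}

Suppose the theorem is false. Then there is a sequence of graphs $G$ with parameters \eqref{par}, $t\to\infty$ and $s>t^2$. These are not quadrangles, so Theorem \ref{old} gives $s\le3t^2$. Hence $s$, $k$ and $v$ have orders $t^2$, $t^3$ and $t^5$. Put $m=t+1$ and $\theta=s+t$.

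All asymptotic notation refers to this sequence. We assume that $t$ is large, and pass to subsequences freely. We write $X\lesssim Y$ for $X=O(Y)$. Implied constants may depend on quantities declared fixed, but never on a vertex, edge or clique. {\it Almost all} vertices means all but $o(v)$.

Let $V$ be the vertex set, $A$ the adjacency matrix, $\Ga(x)$ the set of neighbors of $x$, and $\Delta(x)$ the graph induced on $\Ga(x)$. For an edge $xy$ put $\La(x,y)=\Ga(x)\cap\Ga(y)$. For $X\subseteq V$, let $e(X)$ be the number of {\it ordered} adjacent pairs in $X$. We use five elementary facts.

\begin{itemize}
\item[(F1)] A clique has at most $s+1$ vertices. A vertex outside a maximal clique has a non-neighbor in it, and hence at most $m$ neighbors in it. In particular, two maximal cliques share at most $m$ vertices.

\item[(F2)] The matrix $M=A+mI$ has eigenvalues $k+m$, $\theta$ and $0$. The first is simple, and $\theta$ has multiplicity $f=st(s+1)(t+1)/(s+t)$, so that $\theta f+k+m=mv$. Thus
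\[
0\le\varphi^TM\varphi\lesssim t^2\|\varphi\|_2^2+t^{-2}\|\varphi\|_1^2,\qquad e(X)\lesssim t^2|X|+t^{-2}|X|^2 .
\]
Also, at least $(k-s+1)|X|(v-|X|)/v$ edges leave any set $X$.

\item[(F3)] If $\varphi$ is supported on $\Ga(x)$, then $\varphi^TA\varphi\ge(\sum_y\varphi(y))^2/m-m\|\varphi\|_2^2$. This is the Cauchy--Schwarz inequality for the form $M$, applied to $\varphi$ and the indicator of $x$.

\item[(F4)] Two distinct vertices are joined by $O(t^4)$ walks of length three, and $\tr A^4=O(t^{12})$.

\item[(F5)] Let $xy$ be an edge, and let $\nu(x,y)$ count the ordered pairs of distinct non-adjacent vertices in $\La(x,y)$. As $\Delta(x)$ is regular, the number of other vertices of $\La(x,y)$ not adjacent to a given $w\in\La(x,y)$ equals the number of induced paths $y,w,z$ in $\Delta(x)$. There are $st$ candidates for $z$, and each ends at most $t$ induced paths of length two from $y$ in $\Delta(x)$. Exactly $st^2-\nu(x,y)$ induced $4$-cycles of $G$ contain $xy$.
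\end{itemize}

Our first goal is to put most edges in cliques of order $(1-o(1))s$. Let $\CC_\eps$ be the set of maximal cliques of order at least $\eps s$.

\begin{lemma}\label{cliques}
Fix $\eps>0$. Each edge $xy$ lies in $O(1)$ members of $\CC_\eps$, whose orders sum to at most $s+o(s)$, and each vertex lies in $O(t)$ members. All but at most $2\eps s^2$ ordered adjacent pairs of $\La(x,y)$ lie in a member of $\CC_\eps$ containing $x$ and $y$.
\end{lemma}

\pf By (F1), the orders of any $j$ maximal cliques through $xy$ sum to at most $s+1+j^2m$. So there cannot be $\lceil2/\eps\rceil$ members of $\CC_\eps$ through $xy$, and the first sentence follows.

For $w\in\La(x,y)$ let $P_w=\Ga(w)\cap\La(x,y)$. If $|P_w|\ge\eps s$, let $Q_w$ consist of the vertices of $P_w$ with at most $\eps s/3$ non-neighbors in $P_w$; otherwise let $Q_w=\emptyset$. Two vertices of $Q_w$ have more than $m$ common neighbors, so $Q_w\cup\{w,x,y\}$ is a clique. There are at most $ms^2$ ordered induced paths of length two in $\La(x,y)$, so only $o(s^2)$ pairs $(w,w')$ have $|P_w|\ge\eps s$ and $w'\in P_w\setminus Q_w$. Among the other adjacent pairs, at most $\eps s^2$ have $|Q_w|<\eps s$, and the rest lie in members of $\CC_\eps$ through $xy$. \done

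\begin{lemma}\label{overlap}
For fixed $\eps>0$, only $o(t^8)$ edges lie in two members of $\CC_\eps$.
\end{lemma}

\pf Suppose that $\Omega(t^8)$ edges do. Then $\Omega(v)$ vertices $x$ are on $\Omega(k)$ of them. Such an $x$ lies in $O(t)$ members of $\CC_\eps$, any two sharing at most $m$ vertices. So, for some fixed $c>0$, there are $\Omega(t^2)$ pairs of them which share at least $ct$ vertices.

These pairs form a graph of positive density, which therefore has $\Omega(t^4)$ four-cycles $(C_1,C_2,C_3,C_4)$. By Lemma \ref{cliques}, the four cliques have a common vertex other than $x$ in only $O(k)$ cases. Letting $x$ vary, we get $\Omega(t^9)$ distinct quadruples. For each one there are $\Omega(t^4)$ ways to choose distinct vertices $y_i\in C_i\cap C_{i+1}$ (indices modulo $4$), and these form a closed walk in $G$. Each walk arises from $O(1)$ quadruples. Hence $\tr A^4=\Omega(t^{13})$, contrary to (F4). \done

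\begin{lemma}\label{middle}
For fixed $\eps>0$, only $o(t^8)$ edges lie in a maximal clique of order between $\eps s$ and $(1-\eps)s$.
\end{lemma}

\pf Otherwise we may assume there are $\Omega(t^4)$ such cliques. Let $C$ be one of them, and for $y\notin C$ put $T(y)=\Ga(y)\cap C$ and $d(y)=|T(y)|\le m$. For $x\in C$, the values of $d-1$ on $\Ga(x)\setminus C$ sum to $(|C|-1)(s+1-|C|)=\Omega(t^4)$, and their squares sum to $O(t^5)$. Apply (F3) to this function, and sum over $x$ and $C$. We get
\[
\sum_{C,y,y'}|T(y)\cap T(y')|\,d(y)d(y')=\Omega(t^{13}),
\]
where $(y,y')$ runs over adjacent pairs outside $C$. On the other hand, $\sum d(y)d(y')$ counts tuples $(C,y,y',w,w')$ with $w\in T(y)$ and $w'\in T(y')$. By (F4) and Lemma \ref{cliques} there are $O(t^{12})$ of these with $w\ne w'$, and there are $O(t^{11})$ with $w=w'$. It follows that $|T(y)\cap T(y')|=\Omega(t)$ for $\Omega(t^{10})$ triples $(C,y,y')$.

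We thus obtain $\Omega(t^{12})$ ordered $4$-cliques $(w,w',y,y')$ for which some $C\in\CC_\eps$ contains $w,w'$ but not $y$. For a small enough fixed $\eps'\le\eps$, Lemma \ref{cliques} puts at least half of them inside members of $\CC_{\eps'}$. So $\Omega(t^8)$ edges $ww'$ lie in two members of $\CC_{\eps'}$, contradicting Lemma \ref{overlap}. \done

By a diagonal argument, the conclusion of Lemma \ref{middle} holds for some $\eps=\eps(t)\to0$. For this choice, call an edge {\it long} if it lies in a clique of order greater than $(1-\eps)s$, and {\it sparse} if it lies in no clique of order at least $\eps s$. All but $o(t^8)$ edges are long or sparse. By Lemma \ref{cliques}, a sparse edge $xy$ has $e(\La(x,y))=o(s^2)$. Since $st^2<s^2$, (F5) shows that it lies in only $o(t^4)$ induced $4$-cycles.

\begin{lemma}\label{dich}
After passing to a subsequence, either all but $o(t^8)$ edges are long, or all but $o(t^8)$ edges are sparse.
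\end{lemma}

\pf Suppose that a vertex $x$ is on $\Omega(k)$ edges of each kind, and let $W\subseteq\Ga(x)$ be the set of other ends of the long ones. Only $o(sk)=o(t^5)$ edges of $\Delta(x)$ leave $W$. If $xy$ is sparse, then $\nu(x,y)=st^2-o(t^4)$, so by (F5) there are $\Omega(t^4)$ paths $y,w,z$ in $\Delta(x)$ with $z\in W$. This gives $\Omega(t^7)$ paths in all. Each uses an edge leaving $W$, and an edge is on at most $2s$ of them, which is impossible.

So almost all vertices are of one of two types: all but $o(k)$ of their edges are long, or all but $o(k)$ are sparse. Only $o(t^8)$ edges join the two types, and by (F2) one type has $o(v)$ vertices. \done

\begin{lemma}\label{long}
All but $o(t^8)$ edges are long.
\end{lemma}

\pf Suppose instead that all but $o(t^8)$ edges are sparse. Then $G$ has $o(t^{12})$ cliques of order four and $o(t^{12})$ induced $4$-cycles.

For each of the $\Omega(t^{10})$ non-adjacent pairs $(x,z)$, consider the $m$-set $K=\Ga(x)\cap\Ga(z)$. Let $n(K)$ count the ordered non-adjacent pairs in $K$. For $w\notin K$ put $T(w)=\Ga(w)\cap K$ and $d(w)=|T(w)|$. For adjacent $w,w'\notin K$, let $i$, $p$ and $p'$ be the sizes of $T(w)\cap T(w')$, $T(w)\setminus T(w')$ and $T(w')\setminus T(w)$. Define
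\[
J(K)=\sum_{w\sim w'}\big(i(i-1)+pp'\big).
\]
This counts certain paths $a,w,w',a'$ with $a\neq a'$ in $K$. By (F4), those with $a\not\sim a'$ number $O(t^4n(K))$. If $a\sim a'$, the four vertices induce a clique or a $4$-cycle. An edge $aa'$ lies in $K$ for at most $s^2$ pairs $(x,z)$. Summing over $(x,z)$, we find $\sum n(K)=o(t^{12})$ and $\sum J(K)=o(t^{16})$. So we can fix $K$ with $n(K)=o(t^2)$ and $J(K)=o(t^6)$. Then
\begin{equation}\label{mass}
\sum_{w:\,d(w)\ge2}d(w)^2\ \ge\ e(K)(s-1-m)\ \ge\ (1-o(1))t^4 .
\end{equation}

For $Y\subseteq V\setminus K$, let $\varphi$ equal $d$ on $Y$ and $0$ elsewhere, and let $P=\|\varphi\|_2^2$. Since ${\bf 1}_K^TM\varphi=P$ and ${\bf 1}_K^TM{\bf 1}_K\le2m^2$, the Cauchy--Schwarz inequality gives
\[
P^2\le2m^2(\varphi^TA\varphi+mP).
\]
First take $Y=\{w:d(w)=j\}$, with $j\ge2$ fixed. Every edge in $Y$ has $p=p'\ge1$ or $i=j$. So $\varphi^TA\varphi\le j^2J(K)$, and $P=o(t^4)$.

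Next take $Y=\{w:d(w)\ge20\}$, and use
\[
d(w)d(w')\le i(i-1)+i+d(w)p'+d(w')p .
\]
For given $w$, summing over its neighbors $w'$ gives $\sum i\le s\,d(w)$ and $\sum p'\le m^2$. Hence $\varphi^TA\varphi\le J(K)+(s+2m^2)P/20\le J(K)+m^2P/4$, and $P\le(\frac12+o(1))t^4$. Together, these bounds contradict \eqref{mass}. \done

From now on a {\it line} is a maximal clique of order greater than $3s/4$. By (F1), an edge is on at most one line, and a vertex is on at most $1.4m$ lines. The {\it deficiency} of a line $C$ is $\df C=s+1-|C|$; each edge of $C$ has exactly $\df C$ common neighbors outside $C$. A {\it $\delta$-line} is a line of deficiency at most $\delta$. An edge on no line is {\it exceptional}. Lemma \ref{cliques} with $\eps=1/100$ shows that
\begin{equation}\label{nu}
\nu(x,y)\ge s^2/5\quad\text{for every exceptional edge }xy .
\end{equation}

We attach the following data to a vertex $x$.
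\begin{itemize}
\item $\tau(x)$ is the number of lines through $x$, and $h(x)$ is the sum of their deficiencies.
\item $S(x)$ is the set of vertices joined to $x$ by exceptional edges, and $g(x)=|S(x)|$.
\item $c(x)$ is the number of ordered adjacent pairs in $\Ga(x)$ whose members lie on two different lines through $x$.
\item $b(x)$ is the number of lines on which $x$ is {\it heavy}, meaning that $x$ is not on the line but has at least $t/100$ neighbors on it.
\end{itemize}
We write $g(X)=\sum_{x\in X}g(x)$, and similarly for $h$ and $b$. Lemma \ref{long} gives $g(V)+h(V)=o(t^8)$. A line $C$ has $|C|(|C|-1)\df C$ triples $(y,w,w')$ with $w\ne w'$ in $C$ and $y$ a common neighbor outside $C$. Therefore $b(V)\lesssim h(V)$.

Count $\Ga(x)$, and then count in two ways the edges between $S(x)$ and $\Ga(x)\setminus S(x)$. This gives
\begin{align}
g(x)&=s(m-\tau(x))+h(x),\label{gh}\\
e(S(x))-c(x)&=\sum_{C\ni x}(\df C)^2+s^2(m-\tau(x))-g(x).\label{id}
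\end{align}
Let $N$ be the number of lines and $R$ the vertex--line incidence matrix. Since $(s+1)N=\sum_x\tau(x)+\sum_C\df C$, we have
\begin{equation}\label{N}
N=\frac{mv}{s+1}+O\Big(\frac{g(V)+h(V)}{t^4}\Big),\qquad\text{where}\quad \frac{mv}{s+1}=f+O(t^3).
\end{equation}

The next three lemmas describe how a vertex can be attached to the lines through one of its neighbors.

\begin{lemma}\label{paths}
Let $\delta\ge t$, and let $\mathcal B$ be a set of $b$ $\delta$-lines not containing the vertex $y$. If $n$ neighbors of $y$ each lie on at least $t/100$ members of $\mathcal B$, then $n\lesssim b^2/t^3+b\delta/t^2$.
\end{lemma}

\pf Assume $n>0$. Join two of the $n$ vertices when they share a line of $\mathcal B$, and let $r$ be the average degree of the resulting graph. By convexity, $r\ge nt^2/(10^4b)-2m$.

This graph has at least $nr^2$ walks $u',u,u''$. At most $mn^2$ of them have $u',u''$ distinct and non-adjacent in $G$. In the others, $u''$ is either one of the at most $m$ neighbors of $y$ on the line $uu'$, or one of the at most $\delta$ common neighbors of $u,u'$ off that line. So $nr^2\le mn^2+(m+\delta)nr$. Thus $nt^2/b\lesssim\sqrt{nt}+\delta$, as required. \done

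Say that $y\in\Ga(x)$ is {\it $\delta$-spread at $x$} if $y$ is heavy on at least $t/100$ $\delta$-lines through $x$. By Lemma \ref{paths}, for $\delta\ge t$,
\begin{equation}\label{spread}
\#\{x:\ y\text{ is $\delta$-spread at }x\}\lesssim b(y)^2/t^3+b(y)\delta/t^2 .
\end{equation}
Say that $y\in S(x)$ is {\it full at $x$} if at least $0.9s$ vertices of $\La(x,y)$ lie on lines through $x$. Call $x$ {\it $\delta$-regular} if $\tau(x)\le1.01m$ and all but at most $m/100$ of the lines through $x$ are $\delta$-lines.

\begin{lemma}\label{pair}
Let $\delta\ge t$. A vertex which is full at a $\delta$-regular vertex $x$ is $\delta$-spread at $x$. For any edge $yy'$, there are only $O(\delta)$ $\delta$-regular vertices at which both $y$ and $y'$ are full.
\end{lemma}

\pf If $y\in S(x)$, each line through $x$ contains at most $t$ vertices of $\La(x,y)$. As $s>t^2$, a vertex full at a $\delta$-regular $x$ is therefore heavy on at least $0.88t$ lines through $x$. This proves the first claim, and shows that two such vertices are both heavy on at least $t/2$ of the $\delta$-lines through $x$.

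Each line on which both $y$ and $y'$ are heavy carries the middle edge of $\Omega(t^2)$ walks of length three from $y$ to $y'$. By (F4) there are $O(t^2)$ such lines. Now apply Lemma \ref{paths}. \done

Put $\eps_0=10^{-4}$, and call a line {\it tight} if its deficiency is at most $\eps_0t$.

\begin{lemma}\label{local}
Let $W$ be the set of neighbors of $x$ covered by some collection of lines through $x$, and suppose that $|\Ga(x)\setminus W|\le2\eps_0k$.
\begin{itemize}
\item[(a)] All but $O(h(x)^2/t^3)$ vertices $y\in S(x)$ have $|\La(x,y)\cap W|\ge s/20$.
\item[(b)] If the lines in the collection are tight, then every $y\in S(x)$ has $|\La(x,y)\cap W|\ge0.99s$.
\end{itemize}
\end{lemma}

\pf Write $\La=\La(x,y)$. By (F5), for any $Q\subseteq\La$ the number of non-adjacent pairs in $Q\times\La$ is at most
\begin{equation}\label{Q}
2\eps_0kt+\sum_{w\in Q}|\Ga(w)\cap W| .
\end{equation}

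(a) Let $P$ be the set of vertices of $\Ga(x)\setminus W$ with at least $s/100$ neighbors in $W$. At most $s\,h(x)$ edges of $\Delta(x)$ leave $W$, so $|P|\le100h(x)$. For $Q=\La\setminus(W\cup P)$, the bound \eqref{Q} is at most $s^2/90$. Hence if $|\La\cap W|<s/20$, then \eqref{nu} shows that $\La\cap P$ contains at least $(\frac15-\frac1{10}-\frac2{90})s^2>s^2/20$ ordered non-adjacent pairs. Each such pair occurs for at most $t$ vertices $y$. So there are at most $20t|P|^2/s^2$ such $y$.

(b) Now at most $\eps_0kt$ edges of $\Delta(x)$ leave $W$. For $Q=\La\setminus W$, the bound \eqref{Q} is thus at most $4\eps_0s^2$, and \eqref{nu} gives $|\La\cap W|\ge s/6$. At most $\eps_0st$ pairs in $Q\times(\La\cap W)$ are adjacent. So $|Q|\,|\La\cap W|\le5\eps_0s^2$, and $|Q|\le30\eps_0s$. \done

We now reduce the number of exceptional edges. Put
\[
\Phi=g(V)+h(V)+t^7,\qquad\eta=(\Phi/t^8)^{1/5},
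\]
so that $t^{-1/5}\le\eta=o(1)$. Let
\[
Z=\{y:\ g(y)+h(y)+b(y)\ge\eta^2k\},\qquad V'=V\setminus Z .
\]
Then $|Z|\lesssim\Phi/(\eta^2t^3)=o(v)$, and (F2) gives $e(Z)=o(\Phi)$. By \eqref{gh}, each $x\in V'$ is $\eta s$-regular. Moreover, its $\eta s$-lines cover all but at most $2\eta k$ of its neighbors.

\begin{lemma}\label{rank}
There are $o(\Phi)$ exceptional edges inside $V'$, and
\[
\sum_{x\in V'}e(S(x))=o(s\Phi),\qquad s\sum_{x\in V'}(\tau(x)-m)\le o(\Phi).
\]
\end{lemma}

\pf Let $x\in V'$, and apply Lemma \ref{local}(a) to the $\eta s$-lines through $x$. If $y\in S(x)$ has $s/20$ neighbors in $W$, then it is $\eta s$-spread at $x$. For the lines on which $y$ is not heavy account for at most $0.015s$ of these neighbors, and each other line for at most $t$. So all but $O(\eta^2h(x))$ members of $S(x)$ are $\eta s$-spread at $x$. By \eqref{spread}, each $y\in V'$ is $\eta s$-spread at $O(\eta b(y))$ vertices. Thus $V'$ contains $O(\eta\Phi)$ exceptional edges.

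A triangle counted by $\sum_{V'}e(S(x))$ contains an exceptional edge inside $V'$ or an edge inside $Z$. Each edge is in $s-1$ triangles, so the second claim follows.

Let $M'$ and $Y'$ be the principal submatrices of $M$ and $RR^T$ on $V'$. Let their eigenvalues be $p_1\ge p_2\ge\cdots$ and $q_1\ge q_2\ge\cdots$, respectively. These vanish after the index $n=\max(N,f+1)$. The matrix $M'-Y'$ has diagonal entries $m-\tau(x)$, entries $1$ at the exceptional edges, and zeros elsewhere. By \eqref{gh}, $\sum_x|\tau(x)-m|\le\Phi/s$. So the Hoffman--Wielandt inequality \cite{HJ} gives
\[
\sum_i(q_i-p_i)^2\le\tr(M'-Y')^2\lesssim\eta\Phi+\Phi/t=o(\Phi).
\]
Comparing traces,
\[
\theta\sum_{x\in V'}(\tau(x)-m)=\sum_{i\le n}p_i(q_i-p_i)+\sum_{i\le n}(\theta-p_i)(q_i-p_i).
\]
The first sum on the right is at most
\[
\tfrac12(\tr Y'^2-\tr M'^2)\le\tfrac12\sum_{x\in V'}(\tau(x)^2-m^2)\le O(\Phi/t).
\]
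Next, $\tr M'=m(v-|Z|)$ and $\tr M'^2=\tr M^2-(2k+m^2)|Z|+e(Z)$. With \eqref{N}, these give
\[
\sum_{i\le n}(\theta-p_i)^2=(n-f-1)\theta^2+(k+m-\theta)^2+(2tm-m^2)|Z|+e(Z)\lesssim\Phi .
\]
By the Cauchy--Schwarz inequality, the second sum on the right is $o(\Phi)$. \done

\begin{lemma}\label{seven}
$\Phi=O(t^7)$.
\end{lemma}

\pf Suppose that $\Phi/t^7\to\infty$. We have $g(V)\le2g(V')+e(Z)$, and $h(V')\le g(V')+o(\Phi)$ by \eqref{gh} and Lemma \ref{rank}. For each line $C$, the number $|C\cap Z|$ is either at most $|C\cap V'|$ or at least $\df C$. Hence
\[
h(Z)\le h(V')+\sum_C|C\cap Z|^2\le h(V')+e(Z)+2m|Z|=h(V')+o(\Phi).
\]
It follows that $g(V')=\Omega(\Phi)$.

If $y\in S(x)$ is not full at $x$, it has at least $s/11$ neighbors in $S(x)$. By Lemma \ref{rank}, this happens for only $o(\Phi)$ pairs $(x,y)$ with $x\in V'$. Fix a small $\gamma>0$ and let $Z_1=\{y:b(y)\ge\gamma k\}$. By Lemma \ref{pair} and \eqref{spread}, there are $O((\gamma+\eta)\Phi)$ pairs with $x\in V'$, $y\notin Z_1$ and $y$ full at $x$; here the constant does not depend on $\gamma$. Let $Y_x$ be the set of vertices of $Z_1$ which are full at $x$. If $\gamma$ is small enough, then $\sum_{V'}|Y_x|=\Omega(\Phi)$. By (F3) and convexity,
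\[
\sum_{x\in V'}e(Y_x)\ge\frac{(\sum|Y_x|)^2}{mv}-m\sum|Y_x|=\Omega(\Phi^2/t^6).
\]
However, $|Z_1|\lesssim\Phi/t^3$, so $e(Z_1)\lesssim\Phi^2/t^8$ by (F2). Lemma \ref{pair} then bounds the same sum by $O(\eta s\,e(Z_1))=o(\Phi^2/t^6)$, a contradiction. \done

\begin{lemma}\label{typical}
Almost all vertices $x$ have $\tau(x)=m$ and $g(x)=h(x)=o(s)$.
\end{lemma}

\pf Lemmas \ref{rank} and \ref{seven} give $\sum_{V'}e(S(x))=o(t^9)$ and $\sum_{V'}(\tau(x)-m)\le o(v)$. Summing \eqref{id} over the $x\in V'$ with $\tau(x)<m$ shows that their total shortfall $\sum(m-\tau(x))$ is $o(v)$. So $\sum_{V'}|\tau(x)-m|=o(v)$, and almost all vertices have $\tau(x)=m$, whence $g(x)=h(x)$. Summing \eqref{id} over all of $V'$ gives $\sum_{V'}c(x)=o(t^9)$.

Consider a triangle $y,w,w'$ with $y\in V'$, in which $ww'$ is on a line missing $y$. Either $w,w'\in Z$, or we may assume $w\in V'$. In the latter case $yw$ is exceptional or the triangle is counted by $c(w)$. So there are $o(t^9)$ such triangles, and $b(V')=o(t^7)$. Put
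\[
Z_2=Z\cup\{y:b(y)\ge t^{5/2}\}.
\]
Since $|Z|\lesssim t^{22/5}$, we get $|Z_2|=o(t^{9/2})$, and so $e(Z_2)=o(t^7)$.

Fix $K>1$ and let $X=\{x\in V':\tau(x)=m,\ s/K\le g(x)\le Ks\}$. Every $x\in X$ is $\delta$-regular for $\delta=300Kt$. Let $Y_x$ be the set of vertices of $Z_2$ which are full at $x$. Lemma \ref{pair} gives $\sum_Xe(Y_x)=o(t^8)$. By Lemma \ref{pair} and \eqref{spread}, a vertex $y\notin Z_2$ is full at $O(b(y)/\sqrt t)$ vertices of $X$. Consequently, all but $o(v)$ vertices $x\in X$ have these three properties:
\[
e(S(x))=o(s^2),\qquad e(Y_x)=o(t^3),\qquad\#\{y\notin Z_2\text{ full at }x\}=o(t^{3/2}).
\]

Suppose that $x\in X$ has them. If $y\in S(x)$ is not full, its neighbors in $S(x)$ include $\Omega(s^2)$ non-adjacent pairs. Each pair occurs for at most $t$ vertices $y$, so there are $O(t)$ such $y$. Thus $Y'_x=S(x)\setminus Y_x$ has size $o(t^{3/2})$. The triangle inequality for the seminorm defined by $M$ now gives
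\[
\sqrt{mg(x)+e(S(x))}\le\sqrt{m|Y_x|+e(Y_x)}+\sqrt{m|Y'_x|+|Y'_x|^2}\le\sqrt{mg(x)}+o(t^{3/2}).
\]
As $mg(x)=O(t^3)$, this means $e(S(x))=o(t^3)$. But \eqref{id} gives $e(S(x))\ge g(x)^2/m-g(x)=\Omega(t^3)$. So no such $x$ exists, and $|X|=o(v)$.

By Lemma \ref{seven}, only $O(v/K)$ vertices have $g(x)>Ks$, with a constant independent of $K$. Letting $K$ grow slowly finishes the proof. \done

Let $V_0$ be the set of vertices lying on at least $(1-\eps_0)m$ tight lines, and put
\[
V_1=\{x\in V_0:\tau(x)=m\},\qquad U=V\setminus V_1 .
\]
Lemma \ref{typical} shows that $|U|=o(v)$.

\begin{lemma}\label{exact}
If $x\in V_0$, then every $y\in S(x)$ is full at $x$ and lies outside $V_0$. Moreover $g(x)<s$ and $\tau(x)\ge m$.
\end{lemma}

\pf The tight lines through $x$ cover all but at most $2\eps_0k$ of its neighbors. By Lemma \ref{local}(b), they contain at least $0.99s$ vertices of $\La(x,y)$, so $y$ is full. At most $\eps_0kt$ edges join $S(x)$ to the other vertices of these lines. Hence $g(x)<s$, and $\tau(x)\ge m$ by \eqref{gh}.

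Suppose that $y\in V_0$. Then $0.98s$ vertices of $\La(x,y)$ lie both on a tight line through $x$ and on a tight line through $y$. Some line $C$ through $x$ contains at least $t/3$ of them. Let $w$ be one of these, and let $F$ be the tight line through $y$ and $w$. Since $C\cap F=\{w\}$, the others are common neighbors of $y$ and $w$ outside $F$. So $\df F\ge t/3-1$, which is absurd. \done

Thus $RR^T$ and $M$ have the same principal submatrix on $V_1$. For a line $C$, put $a_C=|C\cap V_1|$.

\begin{lemma}\label{small}
We have $|U|=O(t^3)$, $g(V)+h(V)=O(t^6)$ and $\sum_{x\in V_1}c(x)=O(t^6)$.
\end{lemma}

\pf Put $u=|U|$ and $g_1=g(V_1)=h(V_1)$. Then $g(V)+h(V)\lesssim g_1+t^3u$, and $g_1=o(t^7)$ by Lemmas \ref{typical} and \ref{exact}.

A vertex outside $V_0$ has at least $\eps_0k$ neighbors not joined to it by tight lines. Therefore
\[
\eps_0k\,|V\setminus V_0|\le e(U)+g_1+\sum_{C\text{ not tight}}a_C|C\cap U| .
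\]
Over the lines which are not tight, $\sum a_C\le g_1/(\eps_0t)$, and so $\sum a_C^2\lesssim tg_1$. Also $\sum|C\cap U|^2\le e(U)+2mu\lesssim t^2u+u^2/t^2$. Using the Cauchy--Schwarz inequality, $u=o(t^5)$ and $g_1=o(t^7)$, we get
\[
|V\setminus V_0|\lesssim g_1/t^3+\sqrt{ug_1/t^3}+o(u).
\]

Let $M_1$ be the principal submatrix of $M$ on $V_1$. By Lemma \ref{exact}, on $V_0$ the matrix $RR^T$ is the sum of $M$ and a nonnegative diagonal matrix supported exactly on $V_0\setminus V_1$. Both summands are positive semidefinite, so the kernel of the sum may be identified with that of $M_1$. Hence $|V_0\setminus V_1|+\rk M_1\le N$. Interlacing gives $\theta\rk M_1+k+m\ge\tr M_1=m(v-u)$, that is, $\rk M_1\ge f-mu/\theta$. By \eqref{N},
\[
|V_0\setminus V_1|\lesssim t^3+g_1/t^4+u/t .
\]
Adding the two estimates, we find $u\lesssim t^3+g_1/t^3$. In particular $u=o(t^4)$, so $e(U)\lesssim t^2u$.

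Every $x\in V_1$ is $t$-regular, and the members of $S(x)$ lie in $U$ and are full at $x$. So \eqref{id} and Lemma \ref{pair} give
\[
\frac{g_1^2}{mv}-g_1\le\sum_{x\in V_1}e(S(x))\lesssim t\,e(U)\lesssim t^6+g_1 .
\]
It follows that $g_1=O(t^6)$, $u=O(t^3)$ and $\sum_{V_1}e(S(x))=O(t^6)$. Finally, on $V_1$ we have $\sum_{C\ni x}(\df C)^2\ge h(x)=g(x)$, so $c(x)\le e(S(x))$ by \eqref{id}. \done

The geometry on $V_1$ is now close enough to a quadrangle for us to pass to its dual.

\begin{lemma}\label{krein}
$s\le t^2+O(t^{1/2})$.
\end{lemma}

\pf Put $\beta_C=s+1-a_C$. By \eqref{N} and Lemma \ref{small},
\[
N=m(st+1)+O(t^2),\qquad\sum_C\beta_C=(s+1)N-m|V_1|=O(t^4).
\]
For $w\in V_1\setminus C$, let $\ell_C(w)$ be the number of neighbors of $w$ in $C\cap V_1$, and put $\varphi_C(w)=\max(\ell_C(w)-1,0)$. Let $\varphi_C$ vanish at all other vertices. Define
\[
\Psi_C=\sum_{w\in V_1\setminus C}\ell_C(w)(\ell_C(w)-1),\qquad\xi_{CD}=\sum_{w\in D}\varphi_C(w).
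\]
Then $\|\varphi_C\|_1\le\|\varphi_C\|_2^2\le\Psi_C$. Since no edge inside $V_1$ is exceptional, $\sum_C\Psi_C\le\sum_{V_1}c(x)=O(t^6)$. Let $\mathcal L$ be the set of lines with $\beta_C\le t^{3/2}$ and $\Psi_C\le t^{7/2}$. It omits only $O(t^{5/2})$ lines.

Call two distinct lines {\it concurrent} if they meet in a vertex of $V_1$, and let $L$ be the adjacency matrix of this relation on all $N$ lines. Column $C$ of $L-tI$ has sum $t(s-\beta_C)$. Subtract from each column its mean, and let $B$ be the Gram matrix of the resulting vectors. With $\gamma=s^2t^2/N=st/m+O(1)$, we have
\[
B_{CD}=(L^2-2tL+t^2I)_{CD}-\gamma(1-\beta_C/s)(1-\beta_D/s).
\]
The entries of $L^2$ are as follows. On the diagonal, $(L^2)_{CC}=ta_C$. If $C$ and $D$ are concurrent, then $(L^2)_{CD}=t-1+\xi_{CD}$. For other pairs, $(L^2)_{CD}=\sum_{w\in D\cap V_1}\ell_C(w)\le s+1+\xi_{CD}$.

Put $\kappa=\gamma+m$, which has order $t^2$, and $\rho_{CD}=\beta_C+\beta_D+\xi_{CD}$. Since $\gamma\le s$ and $st-m\gamma=O(t)$, we obtain for $C,D\in\mathcal L$
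\[
B_{CD}\le\begin{cases}t\kappa+O(t)&\text{if }C=D,\\
-\kappa+\rho_{CD}&\text{if $C$ and $D$ are concurrent},\\
O(t)+\rho_{CD}&\text{otherwise.}\end{cases}
\]

We need two estimates for $\rho$. First, each line is concurrent with $O(t^3)$ others, and $\sum_D\xi_{CD}\le m\Psi_C$. So the sum of $\rho_{CD}$ over concurrent pairs is $O(t^7)$. Second, for $C\in\mathcal L$, (F2) gives
\[
\sum_D\xi_{CD}^2=\varphi_C^TRR^T\varphi_C=\varphi_C^TM\varphi_C\lesssim t^2\Psi_C+\Psi_C^2/t^2\lesssim t^2\Psi_C .
\]
Also $\xi_{CD}\le(s+1)t$, and $\sum_{\mathcal L}\beta_C^3\le t^3\sum\beta_C=O(t^7)$. Hence $\sum_{C,D\in\mathcal L}\rho_{CD}^3=O(t^{11})$.

There are $mt|V_1|$ ordered concurrent pairs, and so at least $Nst-O(t^{11/2})$ of them lie in $\mathcal L$. By the Schur product theorem, the entrywise cube of $B$ is positive semidefinite. We sum its entries over $\mathcal L\times\mathcal L$, using $(-\kappa+\rho)^3\le-\kappa^3+3\kappa^2\rho+\rho^3$ for $\rho\ge0$. The result is
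\[
0\le Nt^3\kappa^3\big(1+O(t^{-2})\big)-\big(Nst-O(t^{11/2})\big)\kappa^3+O(t^{11}).
\]
Dividing by $Nt\kappa^3$, which has order $t^{11}$, proves the lemma. \done

Let us collect what has been shown for our sequence of graphs.
\begin{itemize}
\item By Lemmas \ref{cliques}--\ref{long}, most edges lie on lines of deficiency $o(s)$.
\item By Lemmas \ref{paths}--\ref{small}, after $O(t^3)$ vertices are deleted, every edge is on one line and every vertex is on $t+1$ lines.
\item By Lemma \ref{krein}, this forces $t^2<s\le t^2+O(t^{1/2})$.
\end{itemize}
It remains to see that this range is empty. Since $f$ is an integer, $s+t$ divides $t^2(t^2-1)$. Write $s+t=t^2+a$, where $a>t$. Then $t^2+a$ divides $a(a+1)$. The quotient exceeds $1$ because $a>t$, so $a^2\ge2t^2+a$. Thus $s>t^2+(\sqrt2-1)t$, which contradicts Lemma \ref{krein}. Theorem \ref{main} is proved. \done

\section{Concluding remarks}

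Theorem \ref{main} eliminates infinitely many parameter sets which satisfy Theorem \ref{old} and have integral eigenvalue multiplicities. Examples are all but finitely many members of the families
\[
s=2t^2-t\quad(t\text{ odd})\qquad\text{and}\qquad s=t^2+(d+1)t\quad(t=d^2+3d+1).
\]

We have not computed a value for $t_0$, so for any specified small $t$ our theorem adds nothing to Theorem \ref{old}. The Cameron graph shows that $t_0\ge3$, and we do not know whether one may take $t_0=3$. The first cases to decide are $(s,t)=(15,3)$ and $(21,3)$, with parameters $(736,60,14,4)$ and $(1408,84,20,4)$.

\end{document}
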